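\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cc}{\mathbb C}
\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ls}{\lesssim}
\newcommand{\ez}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Weighted $L^p$ Estimates of Degenerate Kato Square Roots
via the Caccioppoli Inequality
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 35J70; Secondary 42B20, 42B25, 47A60.
\endgraf {\it Key words and phrases}. Kato square root, degenerate elliptic
operator, Riesz transform, Caccioppoli inequality, Lipschitz truncation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

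\begin{center}
\begin{minipage}{0.92\textwidth}
{\small {\bf Abstract}\quad
Let $n\ge2$, $p\in(\frac{2n}{n+1},2]$ and $w\in A_p(\rn)$, and let
$L_w:=-w^{-1}\operatorname{div}(A\nabla)$ have complex coefficients whose
ellipticity is governed by $w$. Yang and Zhang showed that
$\|L_w^{1/2}f\|_{L^p(w,\rn)}\sim\|\nabla f\|_{L^p(w,\rn)}$ on $C_c^\infty(\rn)$.
In this article, we give a short proof of their theorem, starting, as they do,
from the known case $p=2$. Both inequalities follow from one $L^2$ estimate,
weighted by the distance to a closed set, which comes from the Caccioppoli
inequality. No $L^p$ theory of the semigroup, off-diagonal estimates, Hardy
spaces or interpolation of Sobolev spaces are needed.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

For a uniformly elliptic operator $L:=-\operatorname{div}(A\nabla)$ on $\rn$ with
complex coefficients, the Kato square root problem asks whether $L^{1/2}f$ and
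$\nabla f$ have comparable $L^2$ norms. Auscher et al.\ \cite{AHLMT} proved that
they do. The comparison extends to $L^p$ for $p$ in an interval around $2$. For
$p<2$, the bound for $\nabla f$ is due to Blunck and Kunstmann \cite{BK} and to
Hofmann and Martell \cite{HM}, and the bound for $L^{1/2}f$ to Auscher \cite{Au}.

This article concerns the degenerate version of these results. Let $n\ge2$ and let
$w\in A_2(\rn)$ be a Muckenhoupt weight (see Subsection \ref{s2.1}). For a
measurable set $E\subset\rn$, we write $L^p(w,E)$ for the Lebesgue space on $E$
with respect to $w(x)\,dx$. Let $A$ be a complex measurable $n\times n$ matrix on
$\rn$ such that, for some $0<\lambda\le\Lambda<\infty$, almost every $x\in\rn$
and all $\xi,\zeta\in\cc^n$,
\begin{equation}\label{ell}
|A(x)\xi\cdot\overline\zeta|\le\Lambda w(x)|\xi||\zeta|
\quad\text{and}\quad
\Re\big(A(x)\xi\cdot\overline\xi\big)\ge\lambda w(x)|\xi|^2.
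\end{equation}
Let $\ch$ be the completion of $C_c^\infty(\rn)$ in the norm
$[\int_\rn(|f|^2+|\nabla f|^2)w\,dx]^{1/2}$. The \emph{degenerate elliptic
operator} $L_w:=-w^{-1}\operatorname{div}(A\nabla)$ is the maximal accretive
operator in $L^2(w,\rn)$ associated with the form
\[
\fa(f,g):=\int_\rn A\nabla f\cdot\overline{\nabla g}\,dx,\qquad f,g\in\ch.
\]
Cruz-Uribe and Rios \cite{CR} solved the Kato problem for $L_w$ in $L^2(w,\rn)$
(see Theorem \ref{kato} below). In particular, the Riesz transform
$\nabla L_w^{-1/2}$ is bounded on this space. From their result, Yang and Zhang
\cite[Theorem 1.1]{YZ} derived the following theorem, which we prove anew.

\begin{thm}\label{main}
Let $p\in(\frac{2n}{n+1},2]$ and $w\in A_p(\rn)$. Then there is a positive
constant $C$, depending only on $n,p,\lambda,\Lambda$ and $[w]_{A_p}$, such that,
for every $f\in C_c^\infty(\rn)$,
\[
C^{-1}\|\nabla f\|_{L^p(w,\rn)}\le\big\|L_w^{1/2}f\big\|_{L^p(w,\rn)}
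\le C\|\nabla f\|_{L^p(w,\rn)}.
\]
\end{thm}

The proof in \cite{YZ} goes through weighted tent spaces and the Hardy spaces
associated to $L_w$. Independently, Cruz-Uribe, Martell and Rios
\cite[Sections 6 and 9]{CMR} obtained such estimates, for more exponents and with
additional weights, by the methods of Auscher \cite{Au} and of Auscher and Martell
\cite{AM}. Both proofs first establish $L^p$--$L^q$ off-diagonal estimates for the
semigroup, and then $L^p$ bounds for square functions or for the functional
calculus. After that, each of the two inequalities needs its own summation over
annuli, and the upper bound for $L_w^{1/2}f$ also needs a Calder\'on--Zygmund
decomposition of Sobolev functions. The same scheme is followed on domains; see,
for instance, \cite{Be}. Short proofs of weak type $(1,1)$ bounds for Riesz
transforms, based on obstacle problems, have appeared recently (see
\cite{CJLL,Ou}). They use order properties of the semigroup that are not available
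under \eqref{ell} alone.

Our proof contains none of these steps. It takes two facts about $L_w$ from the
literature, both of which are also used in \cite{YZ,CMR}: the case $p=2$, which
we do not reprove, and the quadratic estimate with its reproducing formula, which
holds for every injective maximal accretive operator on a Hilbert space. The
argument consists of three propositions. The first is a statement in
$L^2(w,\rn)$, and it is the only place where the differential equation is used.

\begin{prop}\label{local}
Let $w\in A_2(\rn)$, let $F\subset\rn$ be closed and nonempty, and let
$\delta(x):=\operatorname{dist}(x,F)$. The following hold with $C$ depending only
on $n,\lambda,\Lambda$ and $[w]_{A_2}$.

{\rm(i)} If $b\in\ch$, $k\in L^2(w,\rn)$ and $|b|\le\delta k$ almost everywhere,
then
\[
\big\|L_w^{1/2}b\big\|_{L^2(w,F)}\le C\|k\|_{L^2(w,\rn)}.
\]

{\rm(ii)} If $b\in L^2(w,\rn)$, $K\ge0$ and
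$|\int_\rn b\overline u\,w\,dx|\le K\|\delta\nabla u\|_{L^2(w,\rn)}$ for all
$u\in\ch$ for which the last norm is finite, then
\[
\big\|\nabla L_w^{-1/2}b\big\|_{L^2(w,F)}\le CK.
\]
\end{prop}

Proposition \ref{local} is proved in Section \ref{s3}. It controls the entire bad
part of a decomposition at once, so that no summation over annuli is needed. For
the Laplacian, it reduces to an estimate for the Marcinkiewicz integral, whose use
in weak type estimates is classical (see \cite[Chapters I and II]{St}). When
$w\equiv1$, part (i) is also a special case of the commutator estimate of Chen,
Ding and Hofmann \cite{CDH} for $L^{1/2}$ and Lipschitz functions. We do not use
that result: since $\delta$ vanishes on $F$, the Caccioppoli inequality suffices.

\begin{prop}\label{riesz}
Let $w\in A_2(\rn)$ and $p\in(\frac{2n}{n+1},2)$. Then, for every
$h\in L^2(w,\rn)\cap L^p(w,\rn)$,
\[
\big\|\nabla L_w^{-1/2}h\big\|_{L^p(w,\rn)}\le C\|h\|_{L^p(w,\rn)},
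\]
where $C$ depends only on $n,p,\lambda,\Lambda$ and $[w]_{A_2}$.
\end{prop}

Proposition \ref{riesz} is deduced in Section \ref{s4} from Proposition
\ref{local}(ii) and the ordinary Calder\'on--Zygmund decomposition. The idea of
combining the cancellation of the bad functions with a Poincar\'e--Sobolev
inequality comes from \cite{HM}, and it is used in \cite{YZ} as well.

\begin{prop}\label{reverse}
Let $p\in(2-\frac2n,2)$ and $w\in A_p(\rn)$. Then, for every
$f\in C_c^\infty(\rn)$,
\[
\big\|L_w^{1/2}f\big\|_{L^p(w,\rn)}\le C\|\nabla f\|_{L^p(w,\rn)},
\]
where $C$ depends only on $n,p,\lambda,\Lambda$ and $[w]_{A_p}$.
\end{prop}

Proposition \ref{reverse} is deduced in Section \ref{s5} from Proposition
\ref{local}(i). The idea of splitting $f$ at a level of the maximal function of
$\nabla f$ in this problem is Auscher's \cite{Au}. Because Proposition
\ref{local}(i) asks only for a pointwise bound on the bad part, we can use plain
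Lipschitz truncation (see \cite{AF,Haj}), with no Whitney cubes or partition of
unity.

Section \ref{s2} collects the facts on weights and on the $L^2$ theory that we
need. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of the three
propositions, and Section \ref{s6} that of Theorem \ref{main}.

Finally, we fix some notation. We write $\|\cdot\|_p$ for the norm of
$L^p(w,\rn)$ and $\langle\cdot,\cdot\rangle$ for the inner product of
$L^2(w,\rn)$, for scalar and vector functions alike. Adjoints refer to this inner
product. The relation $a\ls b$ means $a\le Cb$, with $C$ depending only on the
parameters named in the statement being proved, and $a\sim b$ means
$a\ls b\ls a$. Cubes $Q$ have sides parallel to the axes and side length
$\ell(Q)$. We put $u_Q:=|Q|^{-1}\int_Qu\,dx$ and $w(E):=\int_Ew\,dx$, and denote
by $\chi_E$ the characteristic function of $E$. Throughout,
\[
\theta:=1-\frac1n,\qquad q:=\frac2\theta=\frac{2n}{n-1},\qquad
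r:=\frac{2n}{n+1},
\]
so that $1/q+1/r=1$ and $1\le2\theta<r<2$.

\section{Preliminaries}\label{s2}

\subsection{Muckenhoupt weights and maximal functions}\label{s2.1}

For $p\in(1,\infty)$, a weight $w$ belongs to $A_p(\rn)$ if
\[
[w]_{A_p}:=\sup_Q\,w_Q\big[(w^{-1/(p-1)})_Q\big]^{p-1}<\infty.
\]
For such $w$, the measure $w\,dx$ is doubling and $w(\rn)=\infty$. If $p\le2$,
then $[w]_{A_2}\le[w]_{A_p}$. Let $Mg(x):=\sup_{Q\ni x}|g|_Q$, where the supremum
is over open cubes. The Muckenhoupt theorem states that
\begin{equation}\label{muck}
\|Mg\|_p\le C\|g\|_p\qquad\text{for }w\in A_p(\rn),\ p\in(1,\infty),
\end{equation}
with $C$ depending only on $n$, $p$ and $[w]_{A_p}$. For all of this, see
\cite[Chapter 7]{Du}.

For $w\in A_2(\rn)$, the H\"older inequality gives
\begin{equation}\label{a2}
|g|_Q\le[w]_{A_2}^{1/2}\,w(Q)^{-1/2}\|g\|_{L^2(w,Q)},
\end{equation}
so $\ch\subset W^{1,1}_{\rm loc}(\rn)$. By mollification, $\ch$ contains all
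compactly supported Lipschitz functions. Hence it is stable under multiplication
by bounded Lipschitz functions, and the product rule holds.

Part (i) of the next lemma is Hedberg's inequality \cite{He}. Part (ii) is a case
of the Poincar\'e--Sobolev inequality of Fabes, Kenig and Serapioni \cite{FKS},
which we derive from (i) as in \cite{CF}.

\begin{lem}\label{hed}
Let $Q$ be an open cube.

{\rm(i)} For $u\in C_c^\infty(\rn)$ and $x\in Q$,
\[
|u(x)-u_Q|\ls\ell(Q)\,\big[M(\chi_Q\nabla u)(x)\big]^\theta
\big[|\nabla u|_Q\big]^{1-\theta}.
\]

{\rm(ii)} For $w\in A_2(\rn)$ and $u\in\ch$,
\[
\|u-u_Q\|_{L^q(w,Q)}\ls\ell(Q)\,w(Q)^{\frac1q-\frac12}\|\nabla u\|_{L^2(w,Q)}.
\]
The constants depend only on $n$ and, in {\rm(ii)}, on $[w]_{A_2}$.
\end{lem}

\begin{proof}
Put $a:=|\nabla u|_Q$ and $m:=M(\chi_Q\nabla u)(x)$. We may assume $a>0$, and then
$m\ge a>0$. We start from the classical potential estimate
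\cite[Lemma 7.16]{GT}, split the integral at $|x-y|=s$, and sum over dyadic shells
in the inner part. This gives, for any $s>0$,
\[
|u(x)-u_Q|\ls\int_Q\frac{|\nabla u(y)|}{|x-y|^{n-1}}\,dy
\ls sm+s^{1-n}\ell(Q)^na.
\]
The choice $s:=\ell(Q)(a/m)^{1/n}$ proves (i). Since $q\theta=2$, part (i) implies
\[
\|u-u_Q\|_{L^q(w,Q)}\ls\ell(Q)\,\|M(\chi_Q\nabla u)\|_2^\theta\,a^{1-\theta}.
\]
By \eqref{muck} and \eqref{a2}, this yields (ii) for $u\in C_c^\infty(\rn)$. The
general case follows by density and the Fatou lemma.
\end{proof}

To pass from distribution functions to norms, we use the following observation.
Let $0<s<p<2$ and let $H,G\ge0$ be measurable. Suppose that, for all $\alpha>0$,
\begin{equation}\label{distr}
w(\{H>\alpha\})\ls\int_{\{G>\alpha\}}\Big(\frac G\alpha\Big)^sw\,dx
+\int_{\{G\le\alpha\}}\Big(\frac G\alpha\Big)^2w\,dx.
\end{equation}
Multiplying by $p\alpha^{p-1}$ and integrating in $\alpha$, we get from the Fubini
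theorem that
\begin{equation}\label{norm}
\|H\|_p^p\ls\Big(\frac p{p-s}+\frac p{2-p}\Big)\|G\|_p^p.
\end{equation}

\subsection{The $L^2$ theory of $L_w$}\label{s2.2}

Let $w\in A_2(\rn)$ and $S:=L_w^{1/2}$. The adjoint $L_w^*$ is the operator given
by the matrix $A^*$, which also satisfies \eqref{ell}, and $S^*=(L_w^*)^{1/2}$.
Both $L_w$ and $L_w^*$ are injective, because $\ch$ contains no nonzero constant.
Hence $L_w$, and therefore $S$, has dense range.

\begin{thm}[{\cite[Theorem 1.1]{CR}}]\label{kato}
The domain of $S$ is $\ch$, and $\|Sf\|_2\sim\|\nabla f\|_2$ for all $f\in\ch$,
with constants depending only on $n,\lambda,\Lambda$ and $[w]_{A_2}$.
\end{thm}

Accordingly, $\nabla L_w^{-1/2}$ denotes the unique bounded operator from
$L^2(w,\rn)$ to $L^2(w,\rn)^n$ that maps $Sf$ to $\nabla f$ for every $f\in\ch$.
Moreover,
\begin{equation}\label{form}
\fa(u,\varphi)=\langle Su,S^*\varphi\rangle\qquad\text{for all }u,\varphi\in\ch.
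\end{equation}
Indeed, this holds for $u$ in the domain of $L_w=S^2$, which is dense in $\ch$,
and both sides are continuous in $u\in\ch$.

For $t>0$, let
\[
R_t:=(I+t^2L_w)^{-1}\qquad\text{and}\qquad P_t:=tSR_t.
\]
Thus $P_t=\psi(t^2L_w)$ with $\psi(z):=\sqrt z/(1+z)$, and
$\int_0^\infty\psi(t^2)\frac{dt}t=\frac\pi2$. The next lemma holds for every
injective maximal accretive operator on a Hilbert space; see McIntosh \cite{Mc}
and \cite[Sections 5.2, 7.1 and 7.3]{Ha}.

\begin{lem}\label{quad}
There is an absolute constant $C$ such that, for all $v\in L^2(w,\rn)$,
\[
\sup_{t>0}\|P_tv\|_2^2+\int_0^\infty\|P_tv\|_2^2\,\frac{dt}t\le C\|v\|_2^2.
\]
Moreover, $\int_a^bP_tv\,\frac{dt}t\to\frac\pi2v$ in $L^2(w,\rn)$ as $a\to0$ and
$b\to\infty$.
\end{lem}

The operator $P_t$ maps $L^2(w,\rn)$ into $\ch$, and $tSP_t=I-R_t$. Hence, by the
resolvent identity, the operator $Z_t:=2P_{2t}-P_t$ satisfies
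\begin{equation}\label{Z}
tSZ_t=R_t-R_{2t}=3t^2L_wR_{2t}R_t=\tfrac32P_{2t}P_t.
\end{equation}
For $v\in L^2(w,\rn)$ and $\ez\in(0,1)$, put
\begin{equation}\label{approx}
v_\ez:=\frac2\pi\int_\ez^{1/\ez}Z_tv\,\frac{dt}t.
\end{equation}
By \eqref{Z} and Theorem \ref{kato}, the integrand is a continuous $\ch$-valued
function of $t$, so $v_\ez\in\ch$. By Lemma \ref{quad}, $v_\ez\to2v-v=v$ in
$L^2(w,\rn)$ as $\ez\to0$.

\section{Proof of Proposition \ref{local}}\label{s3}

Let $w$, $F$ and $\delta$ be as in Proposition \ref{local}. We begin with a
Caccioppoli inequality in which either $u$ or its gradient may be kept on the
right-hand side.

\begin{lem}\label{cacc}
Let $t>0$ and $u\in\ch$. Assume that
$\langle u,\varphi\rangle+t^2\fa(u,\varphi)=0$ for every $\varphi\in\ch$ such that
$\varphi$ and $\nabla\varphi$ vanish almost everywhere on $F$. Then
\[
\big\|(\delta/t)^2u\big\|_2+\big\|(\delta/t)^2\,t\nabla u\big\|_2
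\ls\min\big\{\|u\|_2,\,\|t\nabla u\|_2\big\},
\]
with a constant depending only on $\lambda$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $E:=(|u|^2+|t\nabla u|^2)^{1/2}$ and $m:=\min\{|u|,|t\nabla u|\}$, so that
$|u||t\nabla u|\le Em$. Let $\eta\ge0$ be a bounded Lipschitz function vanishing
on $F$. Then $\varphi:=\eta^2u$ is admissible. Taking real parts and using
\eqref{ell}, we find that
\[
\min\{1,\lambda\}\,\|\eta E\|_2^2
\le2\Lambda t^2\int_\rn\eta|\nabla\eta||u||\nabla u|\,w\,dx
\le2\Lambda\|\eta E\|_2\,\|mt\nabla\eta\|_2.
\]
Thus $\|\eta E\|_2\ls\|mt\nabla\eta\|_2$. For $N>0$, the function
$\rho:=\min\{\delta/t,N\}$ satisfies $t|\nabla\rho|\le1$. Taking first
$\eta=\rho^2$ and then $\eta=\rho$, we obtain
\[
\|\rho^2E\|_2\ls\|\rho m\|_2\le\|\rho E\|_2\ls\|m\|_2.
\]
It remains to let $N\to\infty$.
\end{proof}

The following lemma is the dual form of Proposition \ref{local}.

\begin{lem}\label{dual}
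Let $v\in L^2(w,\rn)$ and $\ez\in(0,1)$, and let $v_\ez$ be as in \eqref{approx}.

{\rm(i)} If $v$ vanishes outside $F$, then $\|\delta Sv_\ez\|_2\ls\|v\|_2$.

{\rm(ii)} If there is a $\Phi\in L^2(w,\rn)^n$, vanishing outside $F$, such that
$\langle v,S^*\varphi\rangle=\langle\Phi,\nabla\varphi\rangle$ for all
$\varphi\in\ch$, then $\|\delta\nabla v_\ez\|_2\ls\|v\|_2$.

\noindent
The constants depend only on $n,\lambda,\Lambda$ and $[w]_{A_2}$.
\end{lem}

\begin{proof}
Let $\cd:=S$ in case (i) and $\cd:=\nabla$ in case (ii), and put
$V_t:=t\cd Z_tv$. In both cases, Theorem \ref{kato}, \eqref{Z} and the uniform
boundedness of $P_{2t}$ give
\begin{equation}\label{v0}
\|V_t\|_2\ls\|tSZ_tv\|_2\ls\|P_tv\|_2.
\end{equation}
We claim that also
\begin{equation}\label{v2}
\big\|(\delta/t)^2V_t\big\|_2\ls\|P_tv\|_2+\|P_{2t}v\|_2.
\end{equation}

In case (i), the function $u:=R_tv$ satisfies
$\langle u,\varphi\rangle+t^2\fa(u,\varphi)=\langle v,\varphi\rangle$ for all
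$\varphi\in\ch$. So Lemma \ref{cacc} applies and, with Theorem \ref{kato}, gives
\[
\big\|(\delta/t)^2R_tv\big\|_2\ls\|t\nabla R_tv\|_2\ls\|P_tv\|_2.
\]
As $V_t=R_tv-R_{2t}v$, this estimate at $t$ and at $2t$ proves \eqref{v2}.

In case (ii), take $u:=P_tv$. By \eqref{form} and the identity $tSP_t=I-R_t$, we
have, for all $\varphi\in\ch$,
\[
\langle u,\varphi\rangle+t^2\fa(u,\varphi)
=t\langle R_tv,S^*\varphi\rangle+t\langle v-R_tv,S^*\varphi\rangle
=t\langle\Phi,\nabla\varphi\rangle.
\]
So Lemma \ref{cacc} applies again and gives
\[
\big\|(\delta/t)^2\,t\nabla P_tv\big\|_2\ls\|P_tv\|_2.
\]
As $V_t=2t\nabla P_{2t}v-t\nabla P_tv$, this estimate at $t$ and at $2t$ proves
\eqref{v2}.

Now, by \eqref{approx} and the Cauchy--Schwarz inequality, almost everywhere,
\[
|\delta\,\cd v_\ez|^2
\le\bigg(\int_0^\infty\frac\delta t\,|V_t|\,\frac{dt}t\bigg)^2
\le\int_0^\infty\frac{s^2}{1+s^4}\,\frac{ds}s
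\int_0^\infty\bigg[1+\Big(\frac\delta t\Big)^4\bigg]|V_t|^2\,\frac{dt}t.
\]
The integral in $s$ equals $\pi/4$. Integrating against $w\,dx$ and using
\eqref{v0}, \eqref{v2} and Lemma \ref{quad}, we conclude that
\[
\|\delta\,\cd v_\ez\|_2^2\ls\int_0^\infty\|P_tv\|_2^2\,\frac{dt}t\ls\|v\|_2^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Since \eqref{ell} is invariant under taking adjoints, it suffices to prove the
proposition with $L_w^*$ in place of $L_w$.

For (i), let $v\in L^2(w,\rn)$ vanish outside $F$. By Lemma \ref{dual}(i),
\[
|\langle S^*b,v\rangle|=\lim_{\ez\to0}|\langle b,Sv_\ez\rangle|
\le\|k\|_2\sup_{\ez}\|\delta Sv_\ez\|_2\ls\|k\|_2\|v\|_2.
\]
Taking the supremum over such $v$ with $\|v\|_2\le1$ proves (i).

For (ii), let $T:=\nabla(L_w^*)^{-1/2}$, let $\Phi\in L^2(w,\rn)^n$ vanish outside
$F$, and put $v:=T^*\Phi$. Then $\|v\|_2\ls\|\Phi\|_2$. Since
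$TS^*\varphi=\nabla\varphi$ for $\varphi\in\ch$, the function $v$ satisfies the
hypothesis of Lemma \ref{dual}(ii). Therefore
\[
|\langle Tb,\Phi\rangle|=\lim_{\ez\to0}|\langle b,v_\ez\rangle|
\le K\sup_\ez\|\delta\nabla v_\ez\|_2\ls K\|\Phi\|_2,
\]
and (ii) follows in the same way.
\end{proof}

\section{Proof of Proposition \ref{riesz}}\label{s4}

\begin{proof}[Proof of Proposition \ref{riesz}]
Write $T:=\nabla L_w^{-1/2}$. We first show that, for $\alpha>0$ and
$h\in L^2(w,\rn)\cap L^r(w,\rn)$,
\begin{equation}\label{weak}
w(\{|Th|>\alpha\})\ls\alpha^{-r}\|h\|_r^r.
\end{equation}
Let $\{Q_j\}$ be the maximal dyadic cubes with
$\int_{Q_j}|h|^rw\,dx>\alpha^rw(Q_j)$. They are disjoint, and
$\sum_jw(Q_j)\le\alpha^{-r}\|h\|_r^r$. By maximality and doubling,
$\int_{Q_j}|h|^rw\,dx\ls\alpha^rw(Q_j)$. Also, $|h|\le\alpha$ almost everywhere
outside $\bigcup_jQ_j$. Define
\[
g:=\frac1{w(Q_j)}\int_{Q_j}hw\,dx\ \text{ on }Q_j,\qquad
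g:=h\ \text{ outside }\bigcup_jQ_j,\qquad b:=h-g.
\]
Then $|g|\ls\alpha$ and $\|g\|_r\le\|h\|_r$, so
$\|g\|_2^2\ls\alpha^{2-r}\|h\|_r^r$. The function $b\in L^2(w,\rn)$ vanishes
outside $\bigcup_jQ_j$ and satisfies
\[
\int_{Q_j}bw\,dx=0\qquad\text{and}\qquad
\|b\|_{L^r(w,Q_j)}\ls\alpha\,w(Q_j)^{1/r}.
\]

Let $\Omega$ be the union of the interiors of the concentric cubes $3Q_j$, and let
$F:=\rn\setminus\Omega$. By doubling, $w(\Omega)\ls\alpha^{-r}\|h\|_r^r<\infty$.
In particular, the closed set $F$ is nonempty. Moreover,
$\delta:=\operatorname{dist}(\cdot,F)\ge\ell(Q_j)$ on $Q_j$. For $u\in\ch$, the
cancellation of $b$, the H\"older inequality and Lemma \ref{hed}(ii) give
\begin{align*}
|\langle b,u\rangle|
&\le\sum_j\|b\|_{L^r(w,Q_j)}\|u-u_{Q_j}\|_{L^q(w,Q_j)}
\ls\alpha\sum_jw(Q_j)^{1/2}\|\delta\nabla u\|_{L^2(w,Q_j)}\\
&\le\big(\alpha^{2-r}\|h\|_r^r\big)^{1/2}\|\delta\nabla u\|_2.
\end{align*}
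Hence $\|Tb\|_{L^2(w,F)}^2\ls\alpha^{2-r}\|h\|_r^r$ by Proposition
\ref{local}(ii). The same bound holds for $\|Tg\|_2^2$, since $T$ is bounded on
$L^2(w,\rn)$. Thus, by the Chebyshev inequality,
\[
w(\{|Th|>\alpha\})\le w(\Omega)+\alpha^{-2}\|Th\|_{L^2(w,F)}^2
\ls\alpha^{-r}\|h\|_r^r,
\]
which is \eqref{weak}.

Now let $h\in L^2(w,\rn)\cap L^p(w,\rn)$ and $\alpha>0$. Apply \eqref{weak} to
$h\chi_{\{|h|>\alpha\}}$, which lies in $L^2(w,\rn)\cap L^r(w,\rn)$, and apply the
$L^2$ bound to $h\chi_{\{|h|\le\alpha\}}$. This gives \eqref{distr} with
$H=|Th|/2$, $G=|h|$ and $s=r$. The proposition follows from \eqref{norm}.
\end{proof}

\section{Proof of Proposition \ref{reverse}}\label{s5}

\begin{proof}[Proof of Proposition \ref{reverse}]
Let $f\in C_c^\infty(\rn)$ and $G:=M(\nabla f)$. The function $G$ is bounded and
lower semicontinuous, tends to $0$ at infinity, and satisfies $|\nabla f|\le G$.
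Fix $\alpha>0$. Then $\Omega:=\{G>\alpha\}$ is bounded and open, and
$F:=\rn\setminus\Omega$ is closed and nonempty. Let
$\delta:=\operatorname{dist}(\cdot,F)$.

Let $y\in F$ and $x\ne y$, and let $Q$ be the open cube of side length $2|x-y|$
centered at $(x+y)/2$. It contains $x$ and $y$, so
$|\nabla f|_Q\le G(y)\le\alpha$. Applying Lemma \ref{hed}(i) at $x$ and at $y$, we
get
\begin{equation}\label{point}
|f(x)-f(y)|\ls|x-y|\,\alpha^{1-\theta}\big[G(x)^\theta+\alpha^\theta\big].
\end{equation}
In particular, $f$ is $C\alpha$-Lipschitz on $F$. Extend the real and imaginary
parts of $f|_F$ to $\rn$ without increasing their Lipschitz constants, using
McShane's formula $x\mapsto\inf_{y\in F}[\phi(y)+\operatorname{Lip}(\phi)|x-y|]$.
Call the resulting function $g$, and put $b:=f-g$. Since $g=f$ outside the bounded
set $\Omega$, the function $g$ has compact support. Hence $g,b\in\ch$.

Almost everywhere, $\nabla g=\nabla f$ on $F$ and $|\nabla g|\ls\alpha$ on
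$\Omega$. Therefore
\[
|\nabla g|\ls G\chi_F+k,\qquad\text{where}\quad
k:=\alpha^{1-\theta}G^\theta\chi_\Omega\ge\alpha\chi_\Omega.
\]
Note that $k\in L^2(w,\rn)$. For $x\in\Omega$, choose $y\in F$ with
$|x-y|=\delta(x)$. As $f(y)=g(y)$, it follows from \eqref{point} that
\[
|b(x)|\le|f(x)-f(y)|+|g(y)-g(x)|\ls\delta(x)k(x).
\]
On $F$ we have $b=0$. Applying Theorem \ref{kato} to $g$ and Proposition
\ref{local}(i) to $b$, we obtain
\[
\|Sf\|_{L^2(w,F)}^2\ls\|\nabla g\|_2^2+\|k\|_2^2
\ls\int_FG^2w\,dx+\|k\|_2^2.
\]
Since also $w(\Omega)\le\alpha^{-2}\|k\|_2^2$, the Chebyshev inequality gives
\begin{align*}
w(\{|Sf|>\alpha\})&\le w(\Omega)+\alpha^{-2}\|Sf\|_{L^2(w,F)}^2\\
&\ls\int_\Omega\Big(\frac G\alpha\Big)^{2\theta}w\,dx
+\int_F\Big(\frac G\alpha\Big)^2w\,dx.
\end{align*}
This is \eqref{distr} with $H=|Sf|$ and $s=2\theta=2-\frac2n<p$. By \eqref{norm}
and \eqref{muck}, $\|Sf\|_p\ls\|G\|_p\ls\|\nabla f\|_p$.
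\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
The case $p=2$ is Theorem \ref{kato}. Let $p\in(\frac{2n}{n+1},2)$,
$w\in A_p(\rn)\subset A_2(\rn)$ and $f\in C_c^\infty(\rn)$. Since
$\frac{2n}{n+1}>2-\frac2n$, Proposition \ref{reverse} gives
$\|L_w^{1/2}f\|_p\ls\|\nabla f\|_p$. In particular, $h:=L_w^{1/2}f$ belongs to
$L^2(w,\rn)\cap L^p(w,\rn)$. Proposition \ref{riesz} then gives
\[
\|\nabla f\|_p=\big\|\nabla L_w^{-1/2}h\big\|_p\ls\big\|L_w^{1/2}f\big\|_p.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of
variations, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{Au} P. Auscher, On necessary and sufficient conditions for
$L^p$-estimates of Riesz transforms associated to elliptic operators on $\rn$ and
related estimates, Mem. Amer. Math. Soc. 186 (2007), no. 871.

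\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and
Ph. Tchamitchian, The solution of the Kato square root problem for second order
elliptic operators on $\rn$, Ann. of Math. (2) 156 (2002), 633--654.

\bibitem{AM} P. Auscher and J. M. Martell, Weighted norm inequalities,
off-diagonal estimates and elliptic operators. Part III: Harmonic analysis of
elliptic operators, J. Funct. Anal. 241 (2006), 703--746.

\bibitem{Be} S. Bechtel, $L^p$-estimates for the square root of elliptic systems
with mixed boundary conditions II, arXiv:2201.09561.

\bibitem{BK} S. Blunck and P. C. Kunstmann, Weak type $(p,p)$ estimates for Riesz
transforms, Math. Z. 247 (2004), 137--148.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong
conjecture for the Riesz transform on complete Riemannian manifolds,
arXiv:2609.23503.

\bibitem{CDH} Y. Chen, Y. Ding and S. Hofmann, The commutator of the Kato square
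root for second order elliptic operators on $\rn$, Acta Math. Sin. (Engl. Ser.) 32
(2016), 1121--1144.

\bibitem{CF} F. Chiarenza and M. Frasca, A note on a weighted Sobolev inequality,
Proc. Amer. Math. Soc. 93 (1985), 703--704.

\bibitem{CMR} D. Cruz-Uribe, J. M. Martell and C. Rios, On the Kato problem and
extensions for degenerate elliptic operators, Anal. PDE 11 (2018), 609--660.

\bibitem{CR} D. Cruz-Uribe and C. Rios, The Kato problem for operators with
weighted ellipticity, Trans. Amer. Math. Soc. 367 (2015), 4727--4756.

\bibitem{Du} J. Duoandikoetxea, Fourier Analysis, Amer. Math. Soc., Providence,
RI, 2001.

\bibitem{FKS} E. B. Fabes, C. E. Kenig and R. P. Serapioni, The local regularity
of solutions of degenerate elliptic equations, Comm. Partial Differential
Equations 7 (1982), 77--116.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

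\bibitem{Ha} M. Haase, The Functional Calculus for Sectorial Operators,
Birkh\"auser, Basel, 2006.

\bibitem{Haj} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space,
Potential Anal. 5 (1996), 403--415.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math.
Soc. 36 (1972), 505--510.

\bibitem{HM} S. Hofmann and J. M. Martell, $L^p$ bounds for Riesz transforms and
square roots associated to second order elliptic operators, Publ. Mat. 47 (2003),
497--515.

\bibitem{Mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus,
Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{Ou} E. M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of
elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of
Functions, Princeton Univ. Press, Princeton, NJ, 1970.

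\bibitem{YZ} D. Yang and J. Zhang, Weighted $L^p$ estimates of Kato square roots
associated to degenerate elliptic operators, Publ. Mat. 61 (2017), 395--444;
arXiv:1509.05478.

\end{thebibliography}

\end{document}
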